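\documentclass{amsart}

\title[Reverse Littlewood--Paley and the constant function]{From reverse
Littlewood--Paley to restriction and Kakeya by way of the constant function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{url}

\newtheorem{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ext}[1]{\widehat{#1 \,{\rm d}\sigma}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}

\begin{document}

\begin{abstract}
We give a short proof of Carbery's theorem that the endpoint reverse
Littlewood--Paley inequality for the sphere implies the restriction and Kakeya
maximal estimates with sharp logarithms. An average over rotations reduces
matters to the decay of the Fourier transform of surface measure.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Fix $n\geq 2$ and put $p=2n/(n-1)$. With $\sigma$ the rotation-invariant
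probability measure on $\Sph$, write
$$\ext{g}(x)=\int_{\Sph} g(\xi)e^{-2\pi i x\cdot\xi}\dd\sigma(\xi).$$
By \emph{bumps at scale $\rho$} we mean finitely many smooth functions
$\phi_\alpha$ on $\mathbb{R}^n$ which are supported in boundedly overlapping
balls $B_\alpha$ of radius $C\rho$ and satisfy
$|\partial^\gamma\phi_\alpha|\leq C\rho^{-|\gamma|}$ for
$|\gamma|\leq 2n$.\footnote{A bump given only on the sphere is extended by making
it constant along rays and cutting off smoothly to $||\xi|-1|\leq\rho$.}
For each small $\delta>0$, suppose we are given a partition of $\Sph$ into cells
$E_\alpha$, together with non-negative bumps $\phi_\alpha$ at scale
$\delta^{1/2}$ such that $E_\alpha\subseteq B_\alpha$ and
$\int\phi_\alpha\dd\sigma\gtrsim\delta^{(n-1)/2}$. Call $g$ \emph{constant at
scale $\delta^{1/2}$} if $g=\sum_\alpha g_\alpha$ with
$g_\alpha=a_\alpha\phi_\alpha$ and $a_\alpha\in\mathbb{C}$.\footnote{These are
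the functions used in the proofs in \cite{Car}. On the sphere the $\phi_\alpha$
may form a partition of unity, or they may be supported in the cells, in which
case $g_\alpha=g\chi_{E_\alpha}$. The closing remark shows that step functions,
with $\phi_\alpha=\chi_{E_\alpha}$, may be used instead.}
For such $g$, the conjectured reverse Littlewood--Paley inequality is
\begin{equation}\label{RLP}
\|\ext{g}\|_{L^p(B(0,\delta^{-1}))}\lesssim
\Big\|\Big(\sum_\alpha|\ext{g_\alpha}|^2\Big)^{1/2}\Big\|_{L^p(B(0,\delta^{-1}))},
\end{equation}
uniformly in $\delta$ and $g$. Implicit constants below depend only on $n$ and on
the constants in this paragraph.

\medskip
\noindent
The planar inequality goes back to Fefferman \cite{F}. In all dimensions, Temur
\cite{Te} has recently deduced a version which loses a power of $\log(1/\delta)$
from results on local smoothing announced by OpenAI. We use none of this work.

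\medskip
\noindent
For $N\geq2$ and $\omega\in\Sph$, the Kakeya maximal function $M_Nf(\omega)$ is
the supremum of the averages of $|f|$ over $1\times\dots\times1\times N$ tubes in
the direction $\omega$. Our purpose is to give a simpler proof of the following
result of Carbery \cite[Proposition 1]{Car}.

\begin{proposition}\label{main}
Assume \eqref{RLP} for all small $\delta$ and all $g$ constant at scale
$\delta^{1/2}$. Then for every $g\in L^p(\Sph)$ and $R\geq2$,
\begin{equation}\label{restr}
\|\ext{g}\|_{L^{\frac{2n}{n-1}}(B(0,R))}\lesssim
(\log R)^{\frac{n-1}{2n}}\|g\|_{L^{\frac{2n}{n-1}}(\Sph)},
\end{equation}
and for every $f\in L^n(\mathbb{R}^n)$ and $N\geq2$,\footnote{The factor $N^{-1}$
is dictated by scaling. It is absent from the statement in \cite{Car}, but
\eqref{kak} is the dual of the estimate for sums of tubes obtained there.}
\begin{equation}\label{kak}
\|M_Nf\|_{L^n(\Sph)}\lesssim
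N^{-1}(\log N)^{\frac{n-1}{n}}\|f\|_{L^n(\mathbb{R}^n)}.
\end{equation}
\end{proposition}

\medskip
\noindent
Two arguments are sketched in \cite{Car}. The first reaches \eqref{kak} and then
appeals to standard machinery for \eqref{restr}; Yung \cite{Y} gives an account
of the Kakeya implication for the paraboloid. The second and shorter one, in the
final remark of \cite{Car}, reaches \eqref{restr} directly. Both apply
\eqref{RLP} at a scale fine enough for the given function to look constant, and
we take this idea from there. Both then handle the square function
geometrically. Each $\ext{\phi_\alpha}$ is localised to a tube through the
origin, up to tails which a full proof must control, and the overlap of this bush
of tubes is estimated with arbitrary weights.

\medskip
\noindent
We dispense with the localisation, the tails and the bush estimate. The left side
of \eqref{restr} does not change when $g$ is rotated, and averaging over
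rotations replaces every coefficient $a_\alpha$ by $\|g\|_p$. What remains is the
square function of the constant function $1$. By the easy \emph{forward}
Littlewood--Paley inequality this is controlled by $\widehat\sigma$, and the
logarithm comes from the classical estimate \cite[Chapter VIII, \S3]{St}
\begin{equation}\label{decay}
|\widehat\sigma(x)|\lesssim(1+|x|)^{-(n-1)/2},
\end{equation}
which is the only result we quote. We then pass from \eqref{restr} to
\eqref{kak} by the usual construction of \cite{FD}, \cite{BCSS} and \cite{B},
with the same forward inequality doing the job of Khintchine's inequality.

\medskip
\noindent
{\bf Remark.} The ingredients are known, and only their use to shorten this proof
is offered as new. The forward inequality is a form of one due to C\'ordoba
\cite{Co} and Rubio de Francia \cite{RdF}. Bourgain \cite{B} used rotation
invariance, with Pisier's factorisation theorem, to improve extension estimates
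for bounded data. Comparing $\ext{g}$ with $\widehat\sigma$ is the majorant
approach to restriction of Mockenhaupt \cite{M}; see also \cite[\S4]{GR}.

\section{Proof of Proposition \ref{main}}

\noindent
We begin with the forward inequality, which makes no use of curvature.

\begin{lemma}
If the $\phi_\alpha$ are bumps at any scale $\rho$, then for every
$g\in L^1(\Sph)$ and every ball $B$,
$$\Big\|\Big(\sum_\alpha|\ext{\phi_\alpha g}|^2\Big)^{1/2}\Big\|_{L^p(B)}
\lesssim\sup_{y\in\mathbb{R}^n}\|\ext{g}\|_{L^p(B+y)}.$$
\end{lemma}

\begin{proof}
Let $G=\ext{g}$, $\psi_\alpha=(1-\rho^2\Delta)^n\phi_\alpha$ and
$v(y)=(1+4\pi^2\rho^2|y|^2)^{-n}$. Then $|\psi_\alpha|\lesssim\chi_{B_\alpha}$
and $\widehat{\phi_\alpha}=v\,\widehat{\psi_\alpha}$. Fix $x$ and put
$H(y)=G(x-y)v(y)$, so that
$$\ext{\phi_\alpha g}(x)=G*\widehat{\phi_\alpha}(x)
=\int H\,\widehat{\psi_\alpha}=\int\widehat H\,\psi_\alpha.$$
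By Cauchy--Schwarz, bounded overlap and Plancherel's theorem,
\begin{equation}\label{pointwise}
\sum_\alpha|\ext{\phi_\alpha g}(x)|^2
\lesssim\rho^n\sum_\alpha\int_{B_\alpha}|\widehat H|^2
\lesssim\int|G(x-y)|^2\,\rho^nv(y)^2\dd y.
\end{equation}
Since $\int\rho^nv^2\lesssim1$, Minkowski's inequality in $L^{p/2}(B)$ finishes
the proof.
\end{proof}

\noindent
By \eqref{decay} we have $|\widehat\sigma(x)|^p\lesssim(1+|x|)^{-n}$. The case
$g=1$ of the lemma therefore gives
\begin{equation}\label{one}
\Big\|\Big(\sum_\alpha|\ext{\phi_\alpha}|^2\Big)^{1/2}\Big\|_{L^p(B(0,\delta^{-1}))}
\lesssim\Big(\log\frac1\delta\Big)^{1/p}.
\end{equation}

\begin{proof}[Proof of \eqref{restr}]
We may suppose that $R$ is large and $\|g\|_p=1$. Take $\delta=R^{-(n+1)}$. For a
rotation $U\in SO(n)$ put
$$a_\alpha(U)=\frac{\int_{E_\alpha}g(U\xi)\dd\sigma(\xi)}{\int\phi_\alpha\dd\sigma},
\qquad h_U=\sum_\alpha a_\alpha(U)\phi_\alpha.$$
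The function $(g\circ U)\chi_{E_\alpha}-a_\alpha(U)\phi_\alpha$ has
$\sigma$-integral zero and $L^1(\sigma)$ norm at most
$2\int_{E_\alpha}|g\circ U|\dd\sigma$. It is supported in $B_\alpha$, where
$e^{-2\pi ix\cdot\xi}$ varies by $O(\delta^{1/2}|x|)$. Summing in $\alpha$,
$$|\ext{g}(Ux)-\ext{h_U}(x)|\lesssim\delta^{1/2}|x|,$$
and the $L^p(B(0,R))$ norm of this error is
$\lesssim\delta^{1/2}R^{1+n/p}=1$. As $R\leq\delta^{-1}$, applying \eqref{RLP} to
$h_U$ shows that for every $U$,
\begin{equation}\label{eachU}
\int_{B(0,R)}|\ext{g}|^p\lesssim1+\int_{B(0,\delta^{-1})}
\Big(\sum_\alpha|a_\alpha(U)|^2|\ext{\phi_\alpha}(x)|^2\Big)^{p/2}\dd x.
\end{equation}

\medskip
\noindent
Let ${\rm d}U$ be the Haar probability measure on $SO(n)$. For each $\xi\in\Sph$
we have $\int|g(U\xi)|^p\dd U=1$, so by Minkowski's inequality
$\|a_\alpha\|_{L^p({\rm d}U)}\leq\sigma(E_\alpha)/\int\phi_\alpha\dd\sigma\lesssim1$.
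The triangle inequality in $L^{p/2}({\rm d}U)$ now gives, for each $x$,
$$\int\Big(\sum_\alpha|a_\alpha(U)|^2|\ext{\phi_\alpha}(x)|^2\Big)^{p/2}\dd U
\lesssim\Big(\sum_\alpha|\ext{\phi_\alpha}(x)|^2\Big)^{p/2}.$$
Integrating \eqref{eachU} in $U$ and using \eqref{one}, we obtain
\[
\int_{B(0,R)}|\ext{g}|^p\lesssim1+\log\frac1\delta\lesssim\log R.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{kak}]
By modulating $g$, we see that \eqref{restr} holds on every ball of radius $R$.
Put $q=p/2=n/(n-1)$. Let $T_j$ be $1\times\dots\times1\times N$ tubes with
centres $x_j$ and $N^{-1}$-separated directions $\omega_j$, and let $c_j\geq0$.
Suppose for now that the tubes all lie in a ball $B$ of radius $2nN$.

\medskip
\noindent
With $\rho=1/(10nN)$, choose non-negative bumps $\eta_j$ at scale $\rho$ which
are supported in the disjoint balls $B(\omega_j,\rho)$ and equal $1$ on
$B(\omega_j,\rho/2)$. Set
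$$g(\xi)=\sum_jc_j^{1/2}e^{2\pi iNx_j\cdot\xi}\chi_{B(\omega_j,\rho)}(\xi).$$
If $x\in T_j$ and $\xi\in\Sph\cap B(\omega_j,\rho)$, then
$|\omega_j\cdot(\xi-\omega_j)|=|\xi-\omega_j|^2/2$, and so
$$|N(x-x_j)\cdot(\xi-\omega_j)|\leq N(\sqrt n\,\rho+N\rho^2)\leq1/6.$$
Hence $|\ext{\eta_jg}(Nx)|\geq\frac12c_j^{1/2}\int\eta_j\dd\sigma\gtrsim
c_j^{1/2}N^{-(n-1)}$ for $x\in T_j$. Changing variables, and then using the lemma
and \eqref{restr}, we get
$$\int\Big(\sum_jc_j\chi_{T_j}\Big)^q
\lesssim N^n\int_{\{Nx\,:\,x\in B\}}\Big(\sum_j|\ext{\eta_jg}|^2\Big)^{p/2}
\lesssim N^n\log N\,\|g\|_p^p,$$
and the last expression is $\lesssim N\log N\sum_jc_j^q$.

\medskip
\noindent
Let $m_j$ be the average of $|f|$ over $T_j$, and take $c_j=m_j^{n-1}$. By
H\"older's inequality,
$$N\sum_jm_j^n\lesssim\int_B|f|\sum_jc_j\chi_{T_j}
\lesssim\|f\|_{L^n(B)}\Big(N\log N\sum_jm_j^n\Big)^{\frac{n-1}{n}},$$
that is, $N\sum_jm_j^n\lesssim(\log N)^{n-1}\int_B|f|^n$. If the tubes are in
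arbitrary position, group them according to which cube of a grid of side $N$
contains $x_j$. Apply this bound to each group, with $B$ concentric with the
cube, and add. The balls have bounded overlap, so taking the supremum over the
positions of the tubes gives
$$N\sum_jM_Nf(\omega_j)^n\lesssim(\log N)^{n-1}\|f\|_n^n.$$
Finally, fix an $N^{-1}$-separated set of $\gtrsim N^{n-1}$ directions
$\omega_j$, apply this to $\{U\omega_j\}$, and integrate in $U$. The result is
$N^n\|M_Nf\|_n^n\lesssim(\log N)^{n-1}\|f\|_n^n$, which is \eqref{kak}.
\end{proof}

\medskip
\noindent
{\bf Remark.} The proof is now complete. We add that the proposition remains true
if \eqref{RLP} is assumed instead for step functions, that is with
$\phi_\alpha=\chi_{E_\alpha}$. Here, writing $\rho=\delta^{1/2}$, we ask that for
$0<t\leq\rho$ the $t$-neighbourhood of $\partial E_\alpha$ in $\Sph$ have measure
$\lesssim t\rho^{n-2}$. This holds for caps and for geodesically convex cells.
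The smoothness of the $\phi_\alpha$ was used only to obtain \eqref{one}, so that
is all we need to check.

\medskip
\noindent
For $k\geq0$ let $t_k=2^{-k}\rho$, and let $u_{\alpha,k}$ be the average of
$\chi_{E_\alpha}$ against a standard rotation-invariant mollifier of radius $t_k$
on the sphere. Put $u_{\alpha,-1}=0$ and
$\phi_{\alpha,k}=u_{\alpha,k}-u_{\alpha,k-1}$. Then
$\chi_{E_\alpha}=\sum_k\phi_{\alpha,k}$ in $L^1(\sigma)$, and $\phi_{\alpha,k}$
vanishes off a set of $\sigma$-measure $\lesssim2^{-k}\rho^{n-1}$. Extend it to
the $t_k$-neighbourhood of the sphere as in the first footnote. It then satisfies
$|\partial^\gamma\phi_{\alpha,k}|\lesssim t_k^{-|\gamma|}$, and its support lies
in a fixed dilate of $B_\alpha$ and has volume $\lesssim2^{k(n-2)}t_k^n$. Repeat
the proof of \eqref{pointwise} with $g=1$ and with $t_k$ in place of $\rho$,
using this volume in the Cauchy--Schwarz step. For
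$W_k=\sum_\alpha|\ext{\phi_{\alpha,k}}|^2$ we obtain
$$W_k(x)\lesssim2^{k(n-2)}\int
\frac{|\widehat\sigma(x-y)|^2\,t_k^n\dd y}{(1+t_k^2|y|^2)^{2n}}
\lesssim\frac{2^{k(n-2)}}{(1+|x|)^{n-1}}.$$
The second inequality holds because the kernel is radially decreasing with
integral $O(1)$, while by \eqref{decay} the mean of $|\widehat\sigma|^2$ over any
ball centred at $x$ is $\lesssim(1+|x|)^{-(n-1)}$.

\medskip
\noindent
If $h$ is supported in a small cap about $\omega$, Plancherel's theorem gives
$\int_{x\cdot\omega=s}|\ext{h}|^2\lesssim\|h\|_{L^2(\sigma)}^2$ for every $s$.
Since $\sum_\alpha\|\phi_{\alpha,k}\|_{L^2(\sigma)}^2\lesssim2^{-k}$ and
$p/2=1+1/(n-1)$, it follows that
$$\int_{B(0,\delta^{-1})}W_k^{p/2}
\lesssim2^{k\frac{n-2}{n-1}}\int_{B(0,\delta^{-1})}\frac{W_k(x)}{1+|x|}\dd x
\lesssim2^{-\frac{k}{n-1}}\log\frac1\delta.$$
Taking $p$-th roots and summing in $k$ yields \eqref{one} for
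$\phi_\alpha=\chi_{E_\alpha}$.

\medskip
\noindent
On the paraboloid, square functions built from step functions are estimated by
way of tubes through the origin in \cite{KRS}.

\end{document}
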